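# Temperature Control in Almost All Games – From Equilibrium Selection to the Social Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat tax leaves every player's preferences intact, yet it changes how players learn, because it acts as a temperature. In $2\times2$ coordination games, temporary changes of temperature are known to select the best equilibrium in some cases and to fail in others. We prove that in large games failure is the exception.

Draw a game with $N\ge4$ players, $k$ actions each, and independent Gaussian or uniform payoffs. With probability tending to one as $k^N\to\infty$, temperatures alone steer Q-learning from any fully mixed state to any other, exactly and in finite time. We require only that the target has a unique most likely profile, and that someone in this profile is not playing a worst response. The latter condition excludes on average one profile out of $k^N$, and it cannot be dropped.

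Two flat-tax mechanisms follow. A *hysteresis mechanism* leaves the system at any prescribed quantal response equilibrium, and hence arbitrarily close to any Nash equilibrium. An *optimal control mechanism* brings long-run welfare arbitrarily close to the social optimum.

## 1 Introduction

A system with several equilibria remembers its past. If a parameter is moved away from its usual value and later restored, the system need not come back with it. A temporary intervention can therefore have a permanent effect.

Learning in games offers a natural parameter of this kind. A Boltzmann Q-learner keeps a score for each action, and her *temperature* determines how strongly payoffs affect her choices. Wolpert et al. [2] observed that a flat tax changes this temperature and can produce hysteresis. Yang, Piliouras and Basanta [1] turned the observation into a design principle. For $2\times2$ coordination games they gave temperature schedules that select the best Nash equilibrium, and others that improve on it.

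Their results also show a limitation. In a stag hunt, heating can move the players from the risky equilibrium to the safe one, but no schedule brings them back. Larger games seem even less promising. The designer has $N$ controls for a state of dimension $N(k-1)$. A temperature cannot favor any particular action, since it only pulls a player towards uniform play. The dynamics need not converge, so there may be no stable branch of equilibria to follow.

*Our goal* is to determine how much temperatures can achieve in a typical game. With four or more players and a large payoff table, they achieve nearly everything.

### Our contribution

Our main theorem concerns *controllability* (Theorem 2). Divide the state space into $k^N$ cells according to the most likely action profile. In almost all games, every state of every cell can be reached exactly from every initial state, apart from one exceptional cell on average. The theorem covers many players, many actions, and every regime in between. The exception is necessary, and the statement is false for two players (Proposition 1). We leave three players open.

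The *hysteresis mechanism* (Theorem 3) has no exceptional cells. Temporary flat taxes and subsidies select any quantal response equilibrium, stable or not. The designer can thus obtain the price of stability in place of the price of anarchy. An unstable equilibrium can be maintained by small corrections to a single player's tax (Proposition 2).

The *optimal control mechanism* (Theorem 4) uses a periodic tax schedule. It approximates any distribution of play on the non-exceptional profiles, including the social optimum.

The proof does not follow a bifurcation diagram. We let some players move around a cycle while another keeps her action fixed, and we use the payoffs she observes to rewrite her scores. The difficulty is that the moving players overwrite their own scores. We resolve it by planning the first part of each player's history forwards from the start, and the second part backwards from the target.

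## 2 Preliminaries

### 2.1 Game theory basics

There are $N$ players, each with action set $[k]=\{1,\dots,k\}$, where $k\ge2$. Player $i$ receives $u_i(a)$ at the pure profile $a\in[k]^N$, and payoffs extend multilinearly to mixed profiles $x$.

Let $V=\{y\in\mathbb R^k:\sum_b y_b=0\}$. The *payoff vector* $v_i(x)\in V$ is $(u_i(b,x_{-i}))_{b\in[k]}$ with its mean subtracted. It does not depend on $x_i$. The softmax map $\sigma(y)_b=e^{y_b}/\sum_c e^{y_c}$ is a diffeomorphism from $V$ onto the fully mixed strategies. We write $|\cdot|$ for the maximum norm.

**Definition 1.** A mixed profile is a *Nash equilibrium* if every player uses only best responses. It is a *quantal response equilibrium* (QRE) [4] at temperatures $T_1,\dots,T_N>0$ if $x_i=\sigma(v_i(x)/T_i)$ for all $i$. A pure profile is an *anti-equilibrium* if every player's action is a worst response.

A game is *generic* if $v_i$ has distinct coordinates whenever each opponent of $i$ is uniform on some nonempty set of actions.

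### 2.2 Efficiency

The social welfare is $SW(x)=\sum_i u_i(x)$, and a *social optimum* is a pure profile maximizing it. The price of anarchy compares the optimum with the worst equilibrium. The price of stability compares it with the best one.

### 2.3 Almost all games

Fix a probability density on $\mathbb R$ that is symmetric about some point, such as a Gaussian or uniform density. In a *random game*, all payoffs $u_i(a)$ are drawn independently from it.

**Definition 2.** A property holds in *almost all games* if its probability tends to $1$ along every sequence of pairs $(N,k)$ with $N\ge4$ and $k^N\to\infty$.

A random game is generic with probability one. Each profile is an anti-equilibrium with probability $k^{-N}$, so the expected number of anti-equilibria is $1$.

## 3 Our Model

### 3.1 Q-learning dynamics

A *state* is a vector of scores $z\in V^N$. It represents the fully mixed profile $\sigma z=(\sigma(z_1),\dots,\sigma(z_N))$. The Q-learning dynamics of [1, 3] are
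$$\dot x_{ib}=x_{ib}\Big[u_i(b,x_{-i})-u_i(x)+T_i\sum_c x_{ic}\ln\frac{x_{ic}}{x_{ib}}\Big].$$
In terms of scores they read
$$\dot z_i=v_i(\sigma z)-T_i z_i.\tag{Q}$$

Flat taxes give a closely related system. Suppose player $i$ has a fixed base temperature $T_0$ and keeps the fraction $1-\tau_i>0$ of her payoff. Her centered Q-values obey $\dot Q_i=(1-\tau_i)v_i-Q_i$, and her score is $z_i=Q_i/T_0$. With the effective temperature $T_i=T_0/(1-\tau_i)$, we get
$$\dot z_i=v_i(\sigma z)/T_i-z_i.\tag{F}$$
The two systems differ only in the speed of each player's clock. The rest points of both are the QREs.

**Definition 3.** A *schedule* is a piecewise constant choice of positive finite temperatures, with finitely many pieces, on a finite time interval. A state is *reachable* if, from every initial state, some schedule ends exactly at it.

For an action $b$, let $K(b)\subset V$ be the open convex cone in which coordinate $b$ is strictly largest. The *cell* of a profile $a$ is $K(a)=\prod_iK(a_i)$. Equivalently, it is the set where all the *gaps* $z_{i,a_i}-z_{ib}$, $b\ne a_i$, are positive.

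### 3.2 Pushes and shrinks

A *push* of player $i$ with weight $c\ge0$ replaces $z_i$ by $z_i+c\,v_i(\sigma z)$. Since $v_i$ does not depend on $z_i$, its inverse subtracts $c\,v_i(\sigma z)$. A *shrink* replaces $z$ by $\mu z$, where $0\le\mu<1$.

**Lemma 1.** Under (F), pushes and shrinks are limits of schedules, uniformly for bounded states and weights. The schedules for a push are arbitrarily short and depend continuously on its weight. Except when $\mu=0$, the same schedules run backwards converge to the inverse operation.

*Proof.* For a push, use $1/T_i=1+c/h$ and $T_j=1$, $j\ne i$, for time $h$. The other scores change by $O(h)$, so $z_i$ changes by $c\,v_i+O(h)$.

For a shrink, set all temperatures to $1/h$. Then $z(t)=e^{-t}z(0)+O(h)$. Stop at $t=\ln(1/\mu)$, or at $t=1/h$ if $\mu=0$.

Now let $h\to0$. Except when $\mu=0$, the time intervals are bounded and the same estimates hold backwards. ∎

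## 4 Hysteresis Effect and Reachability Analysis

### 4.1 Rewriting a player's scores: an example

**Example 1.** A player has three actions, and her score for the first is far ahead. Her opponents move around a cycle of profiles, along which her three actions earn $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ at different times. By pushing her at the right moments, the designer chooses how much of each vector enters her score.

Up to an additive constant, every vector is a nonnegative combination of these three. Over many laps with small pushes, her score can therefore be moved to any other point deep in $K(1)$. Her opponents are almost unaffected, because she keeps playing her first action.

### 4.2 Characterizing reachable states

To treat all players in this way, we use two kinds of moves. A move *to a best response* can be made from any previous score, by a large push. A move *away from a worst response* can be made to end at any prescribed score in the new cell, as a large inverse push shows. A player should make moves of the first kind before her score is rewritten, and moves of the second kind afterwards.

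A *walk* is a sequence of pure profiles in which exactly one player moves at each step. Vectors *positively span* $V$ if their nonnegative combinations fill $V$.

**Definition 4.** A *loop for player $i$* is a closed segment of a walk in which $i$ does not move and along which the vectors $v_i(a)$ positively span $V$. A walk is *programmable* if it contains one loop for each player, no two sharing a step, such that:

1. every move of a player before her loop goes to a best response;
2. every move of a player after her loop leaves a worst response.

Our walks begin at the *opening profile* $s$, defined inductively. Let $f_i$ be the payoff vector of player $i$ when players $j<i$ play $s_j$ and players $j>i$ play uniformly. Then $s_i$ is the action with $f_i\in K(s_i)$.

**Theorem 1 (Reachability criterion).** Suppose a generic game has a programmable walk from $s$ to $a$, and let $z^*\in K(a)$.

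1. The state $z^*$ is reachable under both (Q) and (F).
2. There are players $i_1,\dots,i_M$ and weights $c_1,\dots,c_M\ge0$ with the following property. Start from $|z|\le\eta$ and push these players in order, with weights $\Lambda c_m$. The final state, divided by $\Lambda$, tends to $z^*$ uniformly as $\eta\to0$ and $\Lambda\to\infty$.

The proof is in Appendix A.

### 4.3 Large games

**Theorem 2 (Controllability).** In almost all games, a programmable walk leads from $s$ to every profile that is not an anti-equilibrium. Hence every state in the cell of every such profile is reachable, under both (Q) and (F).

The proof is in Appendix B. It uses Wendel's theorem [11] in the following form. If $m$ independent random vectors in $V$ have a common density symmetric about $0$, then
$$\Pr[\text{they do not positively span }V]=\Pr[\mathrm{Bin}(m-1,\tfrac12)\le k-2].\tag{1}$$

The next proposition shows that the exception in Theorem 2 is needed, and that so is some lower bound on $N$.

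**Proposition 1 (Obstructions).** The following hold under both (Q) and (F).

1. In a generic game, the cell of an anti-equilibrium contains a nonempty open set that cannot be entered from outside.
2. For $N=2$, the conclusion of Theorem 2 fails with probability at least $1-2^{1-k}$.

*Proof.* (1) Consider the states whose gaps all exceed a large $R$. There each player's leading action is her worst response, so every gap decreases at all temperatures. This set is therefore invariant in backward time.

(2) By (1), with probability $1-2^{1-k}$ the $k$ payoff vectors of player 1 lie in a half-space $\{y:\xi\cdot y\ge0\}$. Starting from $z=0$, we then have $\xi\cdot z_1\ge0$ forever. The opposite open half-space meets some $K(b)$. So each of the $k$ cells $K(b)\times K(b')$ contains unreachable states, and at most one of them belongs to an anti-equilibrium. ∎

## 5 Mechanism Design

### 5.1 Hysteresis mechanism: select any equilibrium

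**Theorem 3 (Hysteresis Mechanism).** In almost all games, the following statements hold.

1. Under (F), every QRE at every temperature vector $T^0$ is reachable. When the schedule ends and the temperatures return to $T^0$, the system stays there.
2. Every Nash equilibrium, pure or mixed, is a limit of QREs as a common temperature tends to $0$. Under (F), the system can therefore be left at rest arbitrarily close to it.
3. Under (Q), for every pure Nash equilibrium and every initial state, there is a schedule after which play at zero temperature converges to that equilibrium.

*Proof.* (1) Let $z^*$ be a QRE, so that $v_j(\sigma z^*)=T^0_jz^*_j$ for all $j$. It suffices to get from $z^*$ into the cell of a profile other than an anti-equilibrium, using inverse pushes and inverse shrinks. Indeed, cells are open, so Lemma 1 then gives a schedule from some point of that cell exactly to $z^*$. That point is reachable by Theorem 2.

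We first remove ties. As $\theta\to\infty$, each player's strategy in $\sigma(\theta z^*)$ tends to a uniform distribution on a set of actions. By genericity, no difference of two coordinates of $v_j(\sigma(\theta z^*))$ vanishes identically in $\theta$. These differences are analytic, so there are $\theta>1$ arbitrarily close to $1$ at which none vanishes. Multiply $z^*$ by such a $\theta$, and apply a very small inverse push to each player in turn. We obtain a state $z'$, as close to $z^*$ as we wish, at which every score and every payoff vector has distinct coordinates. Let $K(a)$ be its cell.

By genericity, uniform play is not a QRE. So $z_i^*\ne0$ for some $i$. If $z'$ is close enough to $z^*$, then $a_i$ maximizes $z^*_i$, while the action $b$ minimizing $v_i(\sigma z')$ minimizes $z_i^*$. Thus $b\ne a_i$. A large inverse push of player $i$ takes $z'$ into $K(b,a_{-i})$. Since worst responses are unique, $a$ and $(b,a_{-i})$ are not both anti-equilibria. One of the two cells serves our purpose.

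(2) By Harsanyi's theorem [12], outside a null set of games every Nash equilibrium $x^*$ is regular. That is, unused actions are strictly worse, and the indifference equations on the supports have a nonsingular Jacobian.

Choose $a_i$ in the support of $x_i^*$, and put $\Delta_{ib}=v_{ib}-v_{i,a_i}$. For $b\ne a_i$, write the QRE equations as
$$\Delta_{ib}(x)=T\ln(x_{ib}/x_{i,a_i})\quad\text{if }x^*_{ib}>0,\qquad x_{ib}=x_{i,a_i}e^{\Delta_{ib}(x)/T}\quad\text{if }x^*_{ib}=0.$$
Read the exponential as $0$ for $T\le0$. Since $\Delta_{ib}(x^*)<0$ in the second case, the system is smooth near $(x^*,0)$. Its Jacobian in $x$ at that point is block triangular and nonsingular. The implicit function theorem gives QREs converging to $x^*$.

(3) A pure equilibrium $a$ of a generic game is strict, and is not an anti-equilibrium. Choose $R,\delta>0$ such that $v_{i,a_i}-v_{ib}\ge\delta$ for all $i$ and $b\ne a_i$ whenever all gaps exceed $R$. Steer to such a state. At zero temperature, every gap then grows at rate at least $\delta$ forever. ∎

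An unstable QRE would be lost after a small disturbance. One tax rate is enough to prevent this.

**Proposition 2 (Stabilization).** Fix $N\ge2$, $k$ and $T^0$. Outside a null set of games, every QRE $z^*$ at $T^0$ is locally exponentially stable under (F) with some feedback $1/T_1=1/T_1^0+\ell(z-z^*)$, where $\ell$ is linear and the other temperatures are unchanged.

*Proof.* The linearization of (F) at a QRE $z$ is $J-I$, where $J_{ij}=(T^0_i)^{-1}\partial v_i/\partial z_j$. The input $1/T_1$ acts through $e=(T_1^0z_1,0,\dots,0)$. By the pole placement theorem [14], it suffices that
$$P=\det[e,Je,\dots,J^{N(k-1)-1}e]\ne0.$$

Write a game as $\tilde u+\theta$. Here $\theta$ ranges over games with payoffs $\theta_i(a_i)$, $\theta_i\in V$, and $\tilde u$ ranges over a complementary subspace. For each $(\tilde u,z)$, exactly one $\theta$ makes $z$ a QRE. This defines a smooth map from pairs $(\tilde u,z)$ to games, between spaces of equal dimension. Moreover, $J$ does not depend on $\theta$, so $P$ is an analytic function of $(\tilde u,z)$.

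This function is not identically zero. Fix $z$ with $z_1\neq0$. Games of the form $u_i(a)=\sum_{j\ne i}M_{ij}(a_i,a_j)$ produce arbitrary blocks $J_{ij}$, $i\ne j$. Choose a basis of $V^N$ that starts with $e$ and takes its vectors from the $N$ factors in rotation. Let $J$ send each basis vector to the next, and the last to $0$. Then $P\ne0$.

The zero set of $P$ is therefore null, and so is its image in the space of games. ∎

### 5.2 Optimal control mechanism: attain the social optimum

A designer who keeps intervening is not restricted to rest points.

**Theorem 4 (Optimal Control Mechanism).** In almost all games, the following statements hold under (F) for every $\varepsilon>0$.

1. Let $\nu$ be any distribution on the profiles that are not anti-equilibria. There is a periodically repeated schedule under which the time-averaged joint distribution of play is eventually within $\varepsilon$ of $\nu$ in total variation. It works from every initial state, after an initial heating phase.
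2. Some such schedule has long-run average welfare at least $\max_aSW(a)-\varepsilon$.

*Proof.* (1) Apply part 2 of Theorem 1 to a point of $K(a)$, for each $a$ in the support of $\nu$. Together with Lemma 1, this gives constants $\eta,\kappa,C>0$ such that the following round can be performed for every such $a$ and every large $\Lambda$, starting from any $|z|\le\eta$.

- **Phase 1.** In time at most $1$, push the state to some $z'$ with $|z'|\le C\Lambda$ and all gaps relative to $a$ at least $\kappa\Lambda$. The schedule does not depend on $z$.
- **Phase 2.** For time $\ln(2C\Lambda/\eta)$, keep all temperatures so high that $|v_i|/T_i\le\eta/2$.

During Phase 2 we have $|z(t)-e^{-t}z'|\le\eta/2$. The round therefore ends with $|z|\le\eta$, and another can follow. The gaps during Phase 2 are at least $\kappa\Lambda e^{-t}-\eta$. So the round lasts $\ln\Lambda+O(1)$, and for all but $O(1)$ of that time $a$ is played with probability at least $1-\varepsilon/2$. The constants do not depend on $\Lambda$.

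Heat initially until $|z|\le\eta$. Then cycle through the support of $\nu$, using $\Lambda=e^{H\nu(a)}$ for profile $a$. For large $H$, the claim follows.

(2) It remains to show that the optimum is unlikely to be an anti-equilibrium. The event that $a$ is optimal is increasing in the payoffs at $a$ and decreasing in all others. The event that $a$ is an anti-equilibrium is monotone in the opposite way. By Harris's inequality [13], oppositely monotone events in independent variables are negatively correlated. Both thus occur with probability at most $k^{-2N}$. Summing over $a$ gives $k^{-N}$. ∎

**Example 2.** Take $k=2$, standard Gaussian payoffs and large $N$. The optimal welfare is the maximum of $2^N$ independent Gaussians of variance $N$, so it is about $N\sqrt{2\ln2}\approx1.18N$. Conditioned on a profile being an equilibrium, its payoffs are independent maxima of two Gaussians. Since the expected number of pure equilibria is $1$, with high probability all of them have welfare about $N/\sqrt\pi\approx0.56N$. The mechanism more than doubles this.

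## 6 Applications: Taxation

A schedule for (F) is implemented by the tax rates $\tau_i=1-T_0/T_i<1$, where a negative rate is a proportional subsidy. At every instant, each payoff function is multiplied by a positive constant. The best responses and Nash equilibria of the taxed game are therefore always those of the original game. The whole effect comes from timing.

We measure welfare before transfers, as is appropriate when revenue is returned in lump sums that the learners ignore. A schedule in Theorem 4 uses finitely many temperatures. If $T_0$ is below all of them, every rate lies in $(0,1)$. For sufficiently rational players, then, flat taxes approach the social optimum without any subsidy.

## 7 Connection to previous works

Hysteresis under changes of temperature was studied in [2, 3], and the two kinds of mechanisms are due to Yang, Piliouras and Basanta [1]. Leonardos et al. [6] designed a transient mechanism for a population choosing between two technologies. Leonardos and Piliouras [5] proved convergence of Q-learning in weighted potential games, and used $2\times2$ games to show that exploration can cause unbounded gains or losses. These selection results rely on low-dimensional bifurcation diagrams.

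Other work on steering uses different instruments. Zhang et al. [7] steer no-regret learners with action-dependent payments. Zhang, Du and Dong [8] study exact controllability when the designer is a player who chooses her mixed strategy freely. Their criterion for a single learner amounts to positive spanning, the condition behind our loops. In our setting nobody can be told what to play, and the players who supply the payoff vectors must reach their own targets too. Separating the players' time scales is an idea used by Leslie and Collins [16]. Pole placement was applied to game dynamics by Wang [15].

Our probabilistic analysis builds on the work of Johnston, Savery, Scott and Tarbush on best-response graphs. We use a theorem of [9] for many players. For many actions we borrow from [10] the idea of linking long cycles in two-player subgames, and prove the versions we need. Best-response connectivity alone does not give Theorem 2. For fixed $N$ and large $k$, almost no profile has an incoming best-response edge, and even connectivity to the pure equilibria fails with positive limiting probability [10].

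## 8 Conclusion

In almost all games with at least four players, temperatures give essentially complete control of Q-learning. Temporary flat taxes and subsidies select any equilibrium, and periodic ones approach the social optimum.

The results are asymptotic and concern independent payoffs. The designer must know the game and, for exact steering, the initial state. We give no useful bound on the range of temperatures required. Theorem 2 remains open for three players. For two players it fails, but selection of every equilibrium may still be possible.

## Appendix A. From programmable walks to schedules

### A.1 Planning the scores

A *plan* along a walk $a^0=s,a^1,\dots,a^L$ consists of numbers $\lambda_i>0$ and weights $c_i^t\ge0$ such that the scores
$$y_i^0=\lambda_if_i,\qquad y_i^{t+1}=y_i^t+c_i^t\,v_i(a^t)$$
satisfy $y^t\in K(a^t)$ for all $t$. It is *flexible* if, for each $i$, the vectors $v_i(a^t)$ with $c_i^t>0$ span $V$. Once the walk is fixed, the conditions on different players do not interact.

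**Lemma 2.** Under the hypotheses of Theorem 1, some walk carries a flexible plan ending at $z^*$.

*Proof.* We repeat the loop of each player $i$ some number $n_i\ge1$ of times. This keeps the walk programmable. Fix $i$, and let $b$ be her action during her loop.

*During the loop.* Let $w_1,\dots,w_m$ be her successive payoff vectors, and let $y,y'\in K(b)$. Applying positive spanning to $y'-y-\sum_j w_j$, we can write $y'-y=\sum_jc_jw_j$ with all $c_j>0$. Make $n$ laps with weights $c_j/n$. Her score stays within $O(1/n)$ of the segment $[y,y']$, so it stays in $K(b)$ for large $n$.

The $w_j$ span $V$, so small changes of the weights let the same $n$ work for all pairs near $(y,y')$. Since $K(b)$ is a cone, it also works for positive multiples of these pairs. Call this number $n(y,y')$.

*Before the loop.* Give her weight zero except at her own moves. At such a move, $v_i(a^t)\in K(a_i^{t+1})$, so every sufficiently large weight takes her into the new cone. She can thus arrive at her loop with score $\lambda f+O(1)$ for every large $\lambda$. Here $f\in K(b)$ is her payoff vector at her last move, or $f_i$ if she has not moved.

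*After the loop.* Work backwards from $z_i^*$, again with weight zero except at her own moves. At such a move, $-v_i(a^t)\in K(a_i^t)$. Hence $y_i^t=y_i^{t+1}-c\,v_i(a^t)$ lies in $K(a_i^t)$ for all large $c$. If she moves at all after her loop, then for every large $\lambda$ there is a score $\lambda g+O(1)$ from which she can finish at $z_i^*$. Here $g\in K(b)$ is minus her payoff vector at her first such move.

The $O(1)$ terms may depend on the repetition numbers, but $f$ and $g$ do not. We choose these numbers in the order in which the loops occur.

- If $i$ moves after her loop, take $n_i=n(f,g)$. Choose her $\lambda$ once the whole walk is fixed, large enough to absorb the $O(1)$ terms.
- Otherwise $z_i^*\in K(b)$. The walk before her loop is already fixed, so fix an arrival score $y$ and take $n_i=n(y,z_i^*)$.

The weights on each player's own loop are positive, so the plan is flexible. ∎

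### A.2 Proof of Theorem 1

By flexibility, there is a closed ball $B\subset V^N$ about $0$, of some radius $r>0$, and a family of plans along the same walk that end at $z^*+w$ for $w\in B$. Their weights are affine in $w$.

Break each plan into updates $m=1,\dots,M$, each of which adds $c_m(w)g_m$ to the score of one player $i_m$. Begin from zero scores with the $N$ opening updates $\lambda_if_i$, in order. Then, at each step of the walk, update the nonmovers first and the mover last.

At update $m$, every other player either has not started and has score $0$, or has a score in one of the open cones $K(b)$. In the latter case her gaps are bounded below, uniformly on $B$. By construction, $g_m$ is the payoff vector of $i_m$ when players of the first kind are uniform and those of the second kind play their leading actions.

*Dynamics (F).* Start from $|z|\le\eta$ and perform the updates as pushes with weights $\Lambda c_m(w)$. Let $\eta\to0$ and $\Lambda\to\infty$. By induction on $m$, the state divided by $\Lambda$ tends to the planned scores, uniformly on $B$. Indeed, players who have not started become uniform and the other opponents become pure, so the vector used in push $m$ tends to $g_m$. This proves part 2.

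Now precede the pushes by a shrink to $0$, and follow them by a shrink by $1/\Lambda$. From any initial state, the result tends to $z^*+w$, uniformly on $B$.

*Dynamics (Q).* Here two other operations are limits of schedules as $h\to0$.

- *Multiply a single score $z_i$ by $\mu\in[0,1)$.* For time $h$, use $T_i=\ln(1/\mu)/h$, or $T_i=h^{-2}$ if $\mu=0$, and set the other temperatures to $1$.
- *Run $\dot z_j=v_j$ for a given time, while some players with score $0$ are held at $0$.* Use temperature $1/h$ for the held players and $h$ for the rest. A held score stays bounded by its initial size plus $O(h)$. Gronwall's inequality gives convergence of the rest, even if the initial state has an error tending to zero.

First set all scores to $0$. Put $\Lambda_m=\Lambda^{M+1-m}$. We maintain, as $\Lambda\to\infty$, the invariant
$$z_j=\Lambda_{m(j)}\,(y_j+o(1)),$$
where $m(j)$ is the latest update of player $j$ and $y_j$ is her planned score. Players who have not started remain at $0$.

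To perform update $m$, with $i=i_m$, multiply $z_i$ by $\Lambda_m/\Lambda_{m(i)}$ if she has already started. Then run for time $c_m(w)\Lambda_m$, holding those other players who have not started. Every started player $j\ne i$ changes by $O(\Lambda_m)=o(\Lambda_{m(j)})$, so she remains nearly pure. Hence $z_i$ gains $\Lambda_m(c_m(w)g_m+o(1))$, and the invariant is preserved.

Finally, multiply each $z_j$ by $1/\Lambda_{m(j)}$. Again the result tends to $z^*+w$, uniformly on $B$.

*Exact arrival.* In either system, fix the initial state, then a large $\Lambda$, and then a small $h$. We obtain actual schedules whose endpoint $E(w)$ is continuous in $w$ and satisfies $|E(w)-z^*-w|\le r$ on $B$. The map $w\mapsto w+z^*-E(w)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point, and there $E(w)=z^*$. ∎

## Appendix B. Programmable walks in random games

We prove Theorem 2. A *line* of player $i$ is a set of $k$ profiles sharing $a_{-i}$. The *best-response graph* $G(u)$ has an edge from each profile to the best profile of each line through it, if that is a different profile. In a random game, these best profiles are independent and uniform.

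The sinks of $G(u)$ are the pure equilibria. The graph $G(-u)$ has the same law, and its sinks are the anti-equilibria. A reversed edge of $G(-u)$ is a move that leaves a worst response. We write w.h.p. for "with probability tending to one".

By (1) and Hoeffding's inequality, we have the following bound.

**(W)** Take $m\ge4k$ distinct profiles that share player $i$'s action, chosen independently of her payoff vectors at them. These vectors fail to positively span $V$ with probability at most $e^{-(m-1)/8}$.

**Lemma 3.** W.h.p., $s$ is not a sink of $G(u)$.

*Proof.* Fix a profile $a$. View $u_i(a_1,\dots,a_{i-1},\cdot,\cdot)$ as a matrix with $k$ rows and $m=k^{N-i}$ columns. We have "$s=a$ and $a$ is a sink" exactly when, for each $i$, row $a_i$ has both the largest sum and the largest entry of column $(a_{i+1},\dots,a_N)$. These events are independent across $i$.

By symmetry, the $i$-th event has probability $p_i/k$, where $p_i$ is the expected fraction of columns whose maximum lies in the row of largest sum. Let $F_b$ be the fraction of columns whose maximum lies in row $b$. Then
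$$p_i\le\Big(\mathbb E\sum_bF_b^2\Big)^{1/2}\le(1/k+1/m)^{1/2}.$$
For $i\le N-2$ we have $m\ge k^2$. Summing over $a$, the probability that $s$ is a sink is $\prod_ip_i\le(3/(2k))^{(N-2)/2}\to0$. ∎

It suffices to treat sequences $(N,k)$ lying entirely in one of the following two cases.

### B.1 Case 1: $N\ge k^3$

Here $N\to\infty$. We use [9, Theorem 3], which implies that there are $c,\delta>0$ with the following property. If $k\le\delta\sqrt{N/\ln N}$, then with probability at least $1-k^{-cN}$, every vertex of $G(u)$ can be reached either from at most $2k\ln k$ vertices or from every non-sink.

Choose $d$ with $m=2^d\in[\sqrt N,2\sqrt N)$, and fix a directed Hamiltonian cycle of the cube $\{1,2\}^d$. Its edges lie on distinct lines. Let $D$ be the first $d$ players and $D'$ the last $d$.

Consider the $k^{N-2d}$ profiles $h$ at which all these players use action $1$. Let $\Gamma_h$ and $\Gamma'_h$ be the copies of the cycle through $h$ in the coordinates $D$ and $D'$, respectively. The events
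$$\Gamma_h\subset G(u)\quad\text{and}\quad\Gamma'_h\subset G(-u)$$
are independent for different $h$, and each has probability $k^{-2m}$. Since $k^{N-2d-2m}\to\infty$, w.h.p. one occurs. Take the first such $h$.

This choice uses the payoffs of players in $D$ only where all of $D'$ play $1$, and the payoffs of players in $D'$ only where all of $D$ play $1$. It uses no other payoffs. So (W) applies to $\Gamma_h\setminus\{h\}$ for every $i\notin D$, and to $\Gamma'_h\setminus\{h\}$ for every $i\in D$. The total failure probability is at most $Ne^{-(m-2)/8}\to0$.

In both graphs, $h$ can be reached from at least $m>2k\ln k$ vertices. So w.h.p. it can be reached from every non-sink in both. For any $a$ that is not an anti-equilibrium, concatenate:

1. a path in $G(u)$ from $s$ to $h$;
2. one lap of $\Gamma_h$ for each player outside $D$;
3. one reversed lap of $\Gamma_h'$ for each player in $D$;
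4. the reverse of a path in $G(-u)$ from $a$ to $h$.

This walk is programmable.

### B.2 Case 2: $4\le N<k^3$

Here $k\to\infty$. Call an event *very likely* if it fails with probability $O(k^{-C})$ for every $C$. Our bounds are uniform, so we may intersect polynomially many such events. We use Chernoff bounds, including the hypergeometric version. We also use the fact that a sum of independent indicators with mean at most $1$ reaches $j$ with probability at most $1/j!$. Such a sum is very likely at most $\ln k$.

#### B.2.1 Planes and rings

A *plane* is obtained by fixing the actions of all players except 1 and 2. We call the actions of these two players rows and columns, and a row–column pair a *position*. Their best responses are independent uniformly random maps $f$, from columns to rows, and $g$, from rows to columns. One *round* applies $\phi=g\circ f$ to a column. The *basin* of a cycle of $\phi$ is the set of columns whose orbits enter it.

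**Lemma 4.** There is $p>0$ such that, for large $k$, with probability at least $p$ the map $\phi$ has a cycle of length at least $\sqrt k$ with a basin of size at least $pk$.

*Proof.* Let $n=\lceil\sqrt k\rceil$, and reveal the orbits of two independent uniform columns, one after the other. Until a row or column repeats, each new value is uniform. Consider the event that:

- the first orbit has no repetition for $2n$ rounds;
- its first repetition, within $n$ further rounds, is a return to one of its first $n$ columns;
- the second orbit hits one of those columns within $n$ rounds, before any other repetition.

At most $5n$ rows and $5n$ columns are ever seen. Summing over the times of the two hits, the event has probability at least $(1-10n/k)^{4n+1}(n^2/k)^2$. This is at least $2p$ for a constant $p>0$.

Let $\beta_Y$ be the basin densities of the cycles $Y$ of length at least $\sqrt k$. We have shown that $\mathbb E\sum_Y\beta_Y^2\ge2p$. Since $\sum_Y\beta_Y\le1$, it follows that $\mathbb E\max_Y\beta_Y\ge2p$, and so $\Pr[\max_Y\beta_Y\ge p]\ge p$. ∎

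Call such a plane *good*. Choose one qualifying cycle $Y$ uniformly at random, and let $B$ be its basin. For other planes put $Y=B=\emptyset$. The *ring* of the plane consists of the vertices $(f(y),y)$, $y\in Y$. Every vertex with column in $B$ reaches every ring vertex by best responses within the plane.

The construction is symmetric under relabeling rows and columns. Hence:

- given its size, $B$ is a uniform subset of the columns;
- a given column lies in $B$ with probability at least $p^2$;
- a given position lies on the ring with probability $q$, where $pk^{-3/2}\le q\le1/k$.

#### B.2.2 Stacks of planes

A *stack in direction $j$*, where $j\ge3$, consists of $k$ planes that differ only in the action $c$ of player $j$. Its vertices are pairs $(c,e)$, where $e$ is a position. Its *jump graph* contains the best-response moves of players 1 and 2, and all moves by which $j$ leaves a worst response. Put $\gamma=p^2/2$.

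**Lemma 5.** The following are very likely in a given stack.

1. At least $\gamma k$ planes are good, and all rings lie in one strongly connected component of the stack's best-response graph.
2. The jump graph has a strongly connected component $Z$ with at least $4k$ vertices, which contains a ring vertex and reaches every ring vertex.

*Proof.* The planes are independent, so very likely:

- **(a)** every column belongs to at least $\gamma k$ of the basins $B_c$;
- **(b)** $|Y_c\cap B_{c'}|\ge\gamma\sqrt k$ for all good $c,c'$;
- **(c)** every position lies on at most $\ln k$ rings.

(1) Condition on planes satisfying (a)–(c). The best responses of $j$ at different positions remain independent and uniform.

Partition the good planes into nonempty sets $U,U'$. Call a position on a ring of $U$ *successful* if $j$'s best response there is a plane of $U'$ whose basin contains the position's column. By (b) and (c), the success probabilities of distinct positions sum to at least
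$$\frac{\gamma|U||U'|}{\sqrt k\,\ln k}\ge\frac{\gamma^2t\sqrt k}{2\ln k},\qquad t=\min(|U|,|U'|).$$
There are at most $2k^t$ ordered partitions with a given $t$. The probability that some partition has no success is therefore at most $\sum_{t\ge1}2k^t\exp(-\gamma^2t\sqrt k/(2\ln k))$. So very likely, for every partition, some ring of $U$ reaches a ring of $U'$. This is strong connectivity.

(2) Call a ring vertex a *gate* if $j$ plays a worst response there. Given the planes, the number of gates among $m$ specified ring vertices is a sum of independent indicators, one per position, with mean $m/k$.

Fix a column $y$ and a good plane $c'$. By (a) and (b), at least $\gamma^2k^{3/2}$ ring vertices $(c,e)$ have $y\in B_c$ and have the column of $e$ in $B_{c'}$. Very likely one of them is a gate, for every $y$ and $c'$. From a gate in column $y$, we can then jump to plane $c$, walk to $(c,e)$, jump to plane $c'$, and walk to its ring. So every gate reaches every ring vertex, and all gates lie in one component $Z$.

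It remains to bound $|Z|$. Very likely there are at least $\gamma\sqrt k/2$ gates. Each plane and each column contains at most $k$ ring vertices, and so very likely at most $\ln k$ gates. Put $n=\lceil k^{0.45}\rceil$. Then at least $n$ planes contain gates, and for each $c$ the gates outside plane $c$ occupy at least $n$ columns. Let $A_c$ be the first $n$ of these columns.

The set $A_c$ is determined by the other planes and the payoffs of $j$, so under the unconditioned law it is independent of plane $c$. Hence very likely $|A_c\cap B_c|\ge pn/2$ whenever $c$ is good.

Now reveal in plane $c$ the orbits of the columns of $A_c$, one at a time, for $\ell=\lceil k^{0.2}\rceil$ rounds each. Abandon an orbit if it meets a previously seen row or column, or a column of $A_c$. Given the past, an orbit is abandoned with probability $O(n\ell^2/k)=o(1)$. So very likely at most $pn/4$ are abandoned.

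In a plane containing a gate, at least $pn/4$ complete, disjoint orbits therefore start in its basin. Their vertices can be reached from a gate and can reach a gate, so they belong to $Z$. Thus $|Z|\ge pn^2\ell/4\ge pk^{1.1}/4\ge4k$ for large $k$. ∎

#### B.2.3 Reaching the rings

A *$d$-slice* is obtained by fixing the actions of players $d+1,\dots,N$. Let $\Sigma$ be the $4$-slice in which all players after the fourth use action $1$.

**Lemma 6.** W.h.p., every non-sink of $G(u)$ reaches every ring vertex of $\Sigma$.

*Proof.* **Step 1: a recursion.** Suppose each slice of some initial dimension has a set of *targets*, determined by that slice alone. Call a vertex *lost* in its $d$-slice if it reaches no target within that slice. Let $\pi_d$ be the largest probability, over vertices, of being lost. Let $\rho_d$ be the largest probability of being lost while not being a sink of the slice. We claim that
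$$\pi_d\le\rho_d+k^{-d},\qquad \rho_{d+1}\le k^{-2}\rho_d+\pi_d^2.\tag{2}$$

The first bound is clear. For the second, a lost non-sink of a $(d+1)$-slice is also lost in its $d$-slice. Let $R$ be the set it reaches there, including itself. If player $d+1$ has no best-response move from $R$, then $|R|\ge2$. Given $R$, the absence of such moves has probability $k^{-|R|}$, which yields the first term. Otherwise, the first such move, in some fixed order, lands in an independent $d$-slice at a vertex that must be lost too. This yields the second term.

**Step 2: dimension three.** Take the ring vertices as targets. Put $n=\lceil\ln^2k\rceil$, and call a vertex *cramped* if it reaches fewer than $n$ vertices in its plane.

From a given vertex, follow alternating best responses with player 1 first, stopping at the first repeated row or column. The starting row and column count as already seen. Then do the same with player 2 first, stopping at any value seen in either walk. No best response is queried twice. If the vertex is cramped, both walks stop within $n$ steps. So it is cramped with probability $\theta=O(n^4/k^2)$.

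From $n$ vertices reached by an uncramped vertex, the best responses of player 3 very likely lead to at least $n/2$ distinct other planes. In each, the landing column is in the basin with probability at least $p^2$, independently. So very likely no uncramped vertex of a given $3$-slice is lost. In that event a lost vertex is cramped, and so is the vertex obtained by letting player 3 best respond. Hence
$$\pi_3\le\theta(1/k+\theta)+O(k^{-3})\le k^{-3+o(1)}.$$
By (2), $\rho_d\le k^{3-2d+o(1)}$ for every fixed $d\ge3$.

**Step 3: bounded dimension.** Fix $d\ge4$. The planes of a $d$-slice are indexed by $[k]^{d-2}$. By Lemma 5, very likely the rings of any two good planes whose indices differ in one coordinate reach each other.

Given indices $c,c'$ and a value $t\in[k]$ occurring in neither, change the coordinates of $c$ to $t$ one at a time, and then to those of $c'$. These paths are internally disjoint for different $t$. Each has only good internal planes with probability at least $p^{2d}$. So very likely all rings of the slice lie in one strongly connected component, its *core*, which has at least $\gamma k^{d-3/2}$ vertices.

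Call a $d$-slice *perfect* if it has such a core with at least $2k^{d-2}$ vertices, all its non-sinks reach the core, and it has at most $k^{d-2}$ sinks. The expected number of sinks is $1$. By Markov's inequality and Step 2,
$$\Pr[\text{a given $d$-slice is not perfect}]\le k^{3-d+o(1)}.$$
This proves the lemma for $4\le N\le20$.

**Step 4: $N>20$.** Call the $10$-slices *blocks*. They are independent, and each is imperfect with probability at most $k^{-6}$. Now take the cores of perfect blocks as targets, so that $\rho_{10}\le k^{-6}$.

Put $\bar\rho_d=2^{d-10}k^{14-2d}$. For large $k$ and all $d\ge10$, we have $(\bar\rho_d+k^{-d})^2\le k^{-2}\bar\rho_d$. So (2) gives $\rho_d\le\bar\rho_d$ by induction. Since $k^N\bar\rho_N=16(2/k)^{N-14}\to0$, w.h.p. every non-sink reaches the core of some perfect block.

Consider two perfect blocks that differ in one player's action. At least $k^8$ core vertices of the first correspond to non-sinks of the second. Each of them has an edge to the corresponding vertex with probability $1/k$, independently. So the first core fails to reach the second with probability at most $e^{-k^7}$. There are at most $k^{2N}\le e^{2k^3\ln k}$ pairs, so w.h.p. no such failure occurs.

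Finally, the blocks are indexed by $[k]^m$, where $m=N-10$. Any two indices lie in a common binary $m$-cube. There they are joined by $m$ internally disjoint paths, each with at most $m$ internal vertices. To construct these, change the differing coordinates in each cyclic order, or flip one agreeing coordinate first and restore it last.

Each path has an imperfect internal block with probability at most $mk^{-6}\le k^{-3}$, independently. So with failure probability at most $k^{2m}k^{-3m}$, all perfect blocks are connected through perfect blocks. W.h.p. the block containing $\Sigma$ is perfect, and the lemma follows. ∎

#### B.2.4 Assembling the walk

All of the above also applies to $-u$, with players $(3,4,1,2)$ in the roles of $(1,2,3,4)$. Call the resulting rings *reverse rings*. They depend only on $u_3$ and $u_4$, so they are independent of the rings.

We first find a vertex of $\Sigma$ on both a ring and a reverse ring. Each position $(a_1,a_2)$ lies on the ring of some plane $(a_3,a_4)$, except with probability $(1-q)^{k^2}\le e^{-p\sqrt k}$. Choose one such vertex for each $(a_1,a_2)$. These $k^2$ vertices lie on reverse rings independently, each with probability $q$. So very likely one of them does. Call it $h$.

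Next, apply (W) to all stacks in $\Sigma$, and take a union bound over stacks and players. The rings do not depend on $u_i$ for $i\ge4$. So very likely, in every stack in direction 3, each such player's payoff vectors at the ring vertices positively span $V$. The component $Z$ of a stack in direction 4 does not depend on $u_3$. So very likely player 3's payoff vectors on each such $Z$ positively span $V$.

Take $Z$ in the stack in direction 4 through $h$, and let $e$ be a ring vertex in $Z$. The first half of the walk is as follows.

1. Go from $s$ to $e$ by best responses, using Lemmas 3 and 6.
2. For each $i\ge4$, make a closed best-response walk from $e$ through all rings of the stack in direction 3 containing $e$, staying in that stack. This is the loop of player $i$.
3. Make a closed walk from $e$ through all of $Z$ in the jump graph. This is the loop of player 3.
4. Go from $e$ to $h$ in the jump graph.

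In this half, players $3,\dots,N$ have their loops and obey Definition 4. Players 1 and 2 only move to best responses.

Now let $a$ be any profile that is not an anti-equilibrium, so that it is a non-sink of $G(-u)$. The same construction for $-u$, with the roles exchanged, gives a walk from $a$ to $h$ containing loops for players 1 and 2. Reverse this walk.

Under reversal, a move to a best response of $-u$ becomes a move leaving a worst response of $u$. A move leaving a worst response of $-u$ becomes a move to a best response of $u$. Loops remain loops. So in this second half, players 1 and 2 obey Definition 4, and all other players only leave worst responses.

The two halves together form a programmable walk from $s$ to $a$. The events used do not depend on $a$, so this completes the proof of Theorem 2. ∎
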